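\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Symbolic Dynamics of the Diamagnetic Kepler Problem\\ at All but Isolated Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orbits of the diamagnetic Kepler problem are coded by the number of times they cross the field axis between successive zeros of their angular momentum in the meridian plane. The code needs neither bounces nor homoclinic tangencies. An exact ordering rule, valid at every energy, shows that the almost circular orbit is unique and hyperbolic and that its stable manifold cuts the Poincar\'e section in a single closed curve. It is then proved that every sequence of sufficiently large integers is admissible, and that the topological entropy is positive, at every scaled energy $\epsilon\ge0$ and at every negative scaled energy outside a discrete set. Arbitrarily weak fields are included. No numerical computation is used.
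\end{abstract}

\section{Introduction}

The diamagnetic Kepler problem (DKP) describes the electron of a hydrogen atom in a uniform magnetic field. At zero angular momentum about the field it has two degrees of freedom and one parameter, the scaled energy $\epsilon$. Its periodic and closed orbits are the input of semiclassical theories of the spectrum \cite{FW,DD}. Eckhardt and Wintgen \cite{EW} labeled these orbits by the bounces of a four-disk billiard. Hansen \cite{Hansen} found numerically that this code is complete above $\epsilon\approx0.3288$ and pruned below it, and noted that no symbolic description was known for $\epsilon<0$; see also \cite{THM,HG}. Wu and Zheng \cite{WZ} removed the reference to bounces by placing the Poincar\'e section on the field axis, and their code has been used to search for periodic orbits \cite{WZ2}. Their construction is made at $\epsilon=0$. Its partition lines, ordering rules and pruning front are computed, so it does not prove that a given sequence is admissible.

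On the rigorous side, Kummer and S\'aenz \cite{KS} excluded an additional meromorphic integral of the spatial problem. Their argument uses complex solutions and produces no real chaotic orbits. We know of no proof of chaos at $\epsilon=0$ or at negative energy. Weak fields, $\epsilon\to-\infty$, are the hardest case. The averaged motion is then integrable, with a separatrix between rotators and vibrators \cite{Sol,Her}, and no finite order of averaging splits this separatrix.

Here we construct a symbolic dynamics for all $\epsilon\ge0$ and for all negative $\epsilon$ outside a discrete set. The main tool is a comparison of an orbit with its own mirror image, in the spirit of the method of moving planes \cite{GNN}. It controls the separatrix at all energies at once, so that a splitting proved at $\epsilon=0$ can be carried to weak fields by analytic continuation. The use of analyticity in a parameter to exclude all but isolated values goes back at least to Moser's treatment of the Sitnikov problem \cite{Moser}. That a topological crossing of invariant manifolds implies chaos is known in general \cite{BW}. Since we need the code itself, we give a direct degree argument of the kind used in \cite{ZG}.

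Section~\ref{sec:section} defines the Poincar\'e section and states the theorem. In Sec.~\ref{sec:order} we derive the ordering rule, and in Sec.~\ref{sec:line} we use it to find the partition line. Section~\ref{sec:split} shows that this line differs from its time reverse, and Sec.~\ref{sec:symb} constructs the orbits. The code is compared with the axis code in Sec.~\ref{sec:corr}, and Sec.~\ref{sec:concl} concludes.

\section{The Poincar\'e section}
\label{sec:section}

At $l_z=0$, in the Larmor frame, the electron moves in a plane containing the field axis. With $q=(x,z)=r(\cos\theta,\sin\theta)$ and scaled units,
\begin{equation}
H=\tfrac12(\dot x^2+\dot z^2)+\frac{x^2}{8}-\frac1r=\epsilon .
\end{equation}
Here $x$ takes both signs, and $|x|$ is the cylindrical radius. With $L=x\dot z-z\dot x=r^2\dot\theta$ the equations of motion give
\begin{equation}
\ddot x=-\Big(\frac1{r^3}+\frac14\Big)x,\qquad \ddot z=-\frac{z}{r^3},\qquad \dot L=\frac{xz}{4}.
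\label{eom}
\end{equation}
They are invariant under the reflections of $x$ and of $z$, under their product (the inversion), and under time reversal $T$. Away from collisions $|x|$ and $|z|$ are concave between their zeros. By Sturm comparison, successive zeros of $x$ are less than $2\pi$ apart, and a zero of $x$ is less than $\pi$ from the adjacent zeros of $\dot x$.

Collisions are regularized by the semi-parabolic coordinates $w=\mu+i\nu$, with $x+iz=-\frac i2w^2$, $dt=|w|^2d\tau$ and $p=w'=dw/d\tau$:
\begin{equation}
h=\tfrac12|p|^2-\epsilon(\mu^2+\nu^2)+\tfrac18\mu^2\nu^2(\mu^2+\nu^2)=2,\qquad 2L={\rm Im}(\bar wp).
\label{reg}
\end{equation}
The states $\pm(w,p)$ are identified. The regularized flow is complete and analytic in the initial state and in $\epsilon$.

A state with $L=0$ has $(w,p)=(a,b)e^{i\varphi}$ with real $(a,b)\ne(0,0)$. Its direction $\theta=2\varphi-\pi/2$ is defined even at a collision, where $a=0$. If $\theta$ is a multiple of $\pi/2$, the state lies on a \emph{straight orbit}, which runs along the $z$ axis or the $x$ axis. Otherwise we call it a \emph{reversal}.

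We have $L'=rxz/2$. At a reversal with $a\neq0$ this has the sign of $\sin2\theta$, and at a collision it is asymptotic to a positive multiple of $\tau^6\sin2\theta$. So $L$ changes sign at every reversal, and all reversals near a given one change it in the same sense. It follows that a neighboring orbit has exactly one reversal nearby, which depends continuously on the initial state and on $\epsilon$.

By symmetry it is enough to keep the reversals with $0<\theta<\pi/2$, where $L$ becomes positive. They form our Poincar\'e section $S$, on which
\begin{equation}
\tfrac12b^2-\epsilon a^2+\tfrac1{32}a^6\cos^2\theta=2 .
\end{equation}
Wherever this holds, $a\partial_a+b\partial_b$ applied to the left side gives $4+\frac18a^6\cos^2\theta>0$. Each ray in the $(a,b)$ plane therefore carries exactly one solution, and $S$ is an open annulus with coordinates
\begin{equation}
\theta\in(0,\pi/2),\qquad \psi=\arg(a-ib)\pmod\pi .
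\end{equation}
Time reversal acts as $\psi\to-\psi$. It fixes the brake states $\psi=0$, where the electron is at rest, and the collision states $\psi=\pi/2$.

A \emph{swing} is a maximal piece of orbit on which $L\ne0$. Its \emph{length} $n$ is the number of times it crosses the $z$ axis. By (\ref{eom}), a positive $L$ grows in the first and third quadrants and falls in the other two. A swing starting on $S$ thus crosses the positive $z$ axis, and it can end only in the second quadrant ($n$ odd) or in the fourth ($n$ even). The \emph{swing code} of an orbit is the sequence $\cdots n_{-1}n_0n_1\cdots$ of the lengths of its swings.

\begin{theorem}
(i) For every real $\epsilon$, exactly two orbits have no zero of $L$. They are the two orientations $C^\pm$ of one closed curve. They are hyperbolic, every infinite swing converges to one of them, and they are joined by a heteroclinic brake orbit and by a heteroclinic collision orbit.

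(ii) There is a set ${\cal E}\subset(-\infty,0)$, possibly empty and finite in every bounded interval, with the following property. For each $\epsilon\notin{\cal E}$ there is an $N$ such that every doubly infinite sequence of integers $n_j\ge N$ is the swing code of a collision-free orbit of energy $\epsilon$. A periodic sequence is the code of a periodic orbit. The flow has a compact invariant set of positive topological entropy.
\end{theorem}

\section{An Ordering Rule Based on Reflection}
\label{sec:order}

A swing with $L>0$ crosses the four half-axes in cyclic order. Number these crossings by $k$, and let $y_k$ be the velocity component along the axis crossed. Thus $y_k=\dot x$ on the $x$ axis and $y_k=\dot z$ on the $z$ axis.

\begin{lemma}\label{lem:order}
Let a swing with $L>0$ contain the crossings $k-1$ and $k$.

(a) If it contains crossing $k+1$, then ${\rm sgn}(y_{k+1}-y_{k-1})={\rm sgn}\,y_k$.

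(b) If crossing $k$ is on the $z$ axis and $z\dot z\le0$ there, the swing does contain crossing $k+1$.
\end{lemma}

\begin{proof}
Inversion changes the sign of every $y_k$, so we may put crossing $k$ on a positive half-axis. Reflect the outgoing arc and the time-reversed incoming arc into the first quadrant. This gives two solutions which leave the same point with the same normal velocity, and with velocities $\pm y_k$ along the half-axis. If $y_k=0$ they coincide and both claims hold. Otherwise let $q_1$ be the one that starts outward and $q_2$ the one that starts inward.

Write $\xi=r\cos\phi$ and $\eta=r\sin\phi$ for the coordinates along and across the starting half-axis, and $\ell=r^2\dot\phi$. Put $\sigma=1$ if the start is on the $x$ axis and $\sigma=-1$ if it is on the $z$ axis. Each arc is followed while $\ell>0$ and $\phi\le\pi/2$. Then
\begin{equation}
\dot\ell=\frac\sigma4\,\xi\eta,\qquad \frac{d\ell^2}{d\phi}=\frac\sigma2\,r^4\sin\phi\cos\phi .
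\label{ell}
\end{equation}

We first compare the arcs at equal times. The magnetic term cancels from the Wronskians:
\begin{equation}
\frac{d}{dt}(\dot\xi_1\xi_2-\xi_1\dot\xi_2)=\xi_1\xi_2\,(r_2^{-3}-r_1^{-3}),
\end{equation}
and likewise for $\eta$. The $\xi$ Wronskian starts positive and the $\eta$ Wronskian starts at zero. The ratios $\xi_1/\xi_2$ and $\eta_1/\eta_2$ start at $1$, and $r_1>r_2$ for small $t>0$. While $r_1>r_2$ both Wronskians are positive, so both ratios increase, which in turn maintains $r_1>r_2$. Hence
\begin{equation}
\xi_1(t)>\xi_2(t),\qquad \eta_1(t)>\eta_2(t)
\label{time}
\end{equation}
while both arcs are in the open quadrant. If both reach $\xi=0$, at times $t_1^*$ and $t_2^*$, then $t_1^*>t_2^*$. Otherwise the $\xi$ Wronskian at $t_1^*$ would equal $\dot\xi_1\xi_2\le0$.

We next compare them at equal angles. For an angle $\phi\in(0,\pi/2)$ reached by both, let $t_1,t_2$ be the arrival times and $G(\phi)=\sigma(\ell_1^2-\ell_2^2)$. If $t_1\ge t_2$, integration of $\dot\ell$ and (\ref{time}) give $G>0$. If $t_1<t_2$, we use that $\xi_2$ is concave with negative initial slope:
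\[
\xi_2(t_2)<\xi_2(t_1)<\xi_1(t_1).
\]
Then $r_2<r_1$ at this angle, and $dG/d\phi>0$ by (\ref{ell}). So $G(0)=0$, and $dG/d\phi>0$ wherever $G\le0$. This forces $G>0$, that is,
\begin{equation}
\sigma\,[\ell_1(\phi)-\ell_2(\phi)]>0 .
\label{angle}
\end{equation}

In case (b), $\sigma=-1$ and the outgoing arc is $q_2$. Then $\ell_2(\phi)>\ell_1(\phi)\ge\ell_1(\pi/2)>0$, so $q_2$ completes the quadrant.

In case (a), integration of $\ddot\eta$ along either arc gives
\begin{equation}
\dot\eta(t^*)=\dot\eta(0)-\int_0^{\pi/2}\frac{\sin\phi}{\ell}\,d\phi-\frac{1-\sigma}{8}\int_0^{t^*}\eta\,dt .
\label{final}
\end{equation}
By (\ref{time}), (\ref{angle}) and $t_1^*>t_2^*$, we get $\sigma[\dot\eta_1(t_1^*)-\dot\eta_2(t_2^*)]>0$. Now $\sigma\dot\eta(t^*)$ equals $y_{k+1}$ for the outgoing arc and $y_{k-1}$ for the incoming one. The outgoing arc is $q_1$ exactly when $y_k>0$, which proves (a).
\end{proof}

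The energy plays no part in this proof. An immediate consequence is that $J_k=y_ky_{k+1}$ is monotone along a swing:
\begin{equation}
J_k-J_{k-1}=y_k(y_{k+1}-y_{k-1})\ge0,\quad\text{with equality only if }y_k=0 .
\label{J}
\end{equation}

Let $\Sigma$ be the set of states on the positive $z$ axis with $L>0$, with coordinates $(z,\dot z)$. Where a swing continues from $\Sigma$ to the negative $z$ axis, let $f$ be this half turn followed by the inversion. The map $\varrho(z,\dot z)=(z,-\dot z)$ is $T$ composed with the reflection of $x$, and $\varrho f\varrho=f^{-1}$.

\begin{lemma}\label{lem:C}
For every $\epsilon$ there is exactly one orbit $C^+$ with $L>0$ and all $y_k=0$. It is periodic and depends analytically on $\epsilon$. Its point $X_C\in\Sigma$ is a fixed point of $f$ with eigenvalues $\lambda<-1$ and $1/\lambda$.
\end{lemma}

\begin{proof}
Let $x_m$ be the positive root of $x^2/8-1/x=\epsilon$. For $0<x_0<x_m$, launch an orbit from $(x_0,0)$ with velocity $(0,\dot z_0)$, $\dot z_0>0$. It reaches $\Sigma$ within time $\pi$, with $L$ increasing and
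\[
y_1=\dot z_0-\int_0^{\pi/2}\frac{\sin\theta}{L}\,d\theta .
\]
As $x_0\to0$ we have $x_0\dot z_0^2\to2$, and $L\ge x_0\dot z_0$ gives $y_1>0$. As $x_0\to x_m$ we have $\dot z_0\to0$. Since $z\le\dot z_0t$, the function $L$ then tends to zero uniformly and $y_1\to-\infty$. So $y_1$ has a zero, and the reflections extend the corresponding arc to a periodic orbit with all $y_k=0$.

Consider any such zero. The passage $(x,\dot x)\mapsto(z,\dot z)$ through the first quadrant is symplectic. By time reversal, its derivative and that of the opposite passage have the form
\[
M=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
\tilde M=\begin{pmatrix}\delta&\beta\\ \gamma&\alpha\end{pmatrix},\qquad \alpha\delta-\beta\gamma=1 .
\]
From either end of the arc, launch two orbits of energy $\epsilon$ with small velocities $\pm y$ along the axis. Divide the inequalities in the proof of Lemma~\ref{lem:order} by $2y$ and let $y\to0$. We obtain $\partial_y\xi\ge0$ and $\partial_y\eta\ge0$ at fixed time, $\sigma\partial_y\ell\ge0$ at fixed angle, and $\partial_y\int_0^{t^*}\eta\,dt\ge0$. The inequality for $\ell$ is strict near $\phi=\pi/2$, because there
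\[
\sigma\,\partial_y\ell(\pi/2)=\frac14\int_0^{t^*}\partial_y(\xi\eta)\,dt,\qquad \partial_y\xi=t+O(t^2).
\]
Hence (\ref{final}) gives $\sigma\,\partial_y\dot\eta(t^*)>0$, which means $\delta>0>\alpha$. Moreover $\beta=\partial_y\eta|_{t^*}\ge0$, since $\dot\eta(t^*)=0$. As $\beta\gamma=\alpha\delta-1<0$, we conclude that $\gamma=dy_1/dx_0<0$.

This holds at every zero of $y_1$, so the zero is unique, and it is analytic in $\epsilon$ by the implicit function theorem. Finally $Df=M\tilde M$ has determinant $1$ and trace $4\alpha\delta-2<-2$.
\end{proof}

The orbit $C^+$ is the almost circular orbit of the numerical literature \cite{FW}. We write $C^-=TC^+$.

\section{The partition line}
\label{sec:line}

\begin{lemma}\label{lem:inf}
A swing with $L>0$ that is infinite in the future converges to $C^+$ and has all $J_k\le0$. One that is infinite in the past converges to $C^+$ in the past, and has all $J_k>0$ unless it is $C^+$.
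\end{lemma}

\begin{proof}
Take a swing that is infinite in the future. It passes through each quadrant in time less than $2\pi$. Let $z_*$ be the maximum of $|z|$ between two zeros of $z$. While $|z|\ge z_*/2$ we have $|\ddot z|\le4/z_*^2$, so $z_*^3\le16\pi^2$. Also $|x|\le x_m$ by conservation of energy. The $\omega$-limit set $\Omega$ in the regularized phase space is therefore compact and nonempty. On it $L\ge0$, so it contains no reversal.

We show that it contains no straight orbit either. Use Cartesian coordinates $\xi$ along and $\eta$ across a bounded straight orbit, now in the $\mu$-$\nu$ plane. Let $\tau_0$ be the time between its collisions, with a collision at $\tau=0$. The normal variational equation is $\eta''+Q\eta=0$, where $Q$ is even and $\tau_0$-periodic.

The orbit along the field is bounded only for $\epsilon<0$, and then
\[
\xi''-2\epsilon\xi=0,\qquad Q=-2\epsilon+\xi^4/4 .
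\]
By Sturm comparison, successive zeros of $\eta$ are less than $\tau_0$ apart.

For the orbit perpendicular to the field,
\[
\xi''+(-2\epsilon+\tfrac3{16}\xi^4)\,\xi=0,\qquad
(\xi')''+(-2\epsilon+\tfrac{15}{16}\xi^4)\,\xi'=0,\qquad Q=-2\epsilon-\tfrac1{16}\xi^4 .
\]
Consider the form $\int_0^{\tau_0}(\eta'^2-Q\eta^2)\,d\tau$ on functions with $\eta(\tau+\tau_0)=-\eta(\tau)$. Odd and even functions are orthogonal for it. The odd ones vanish at $0$ and $\tau_0$, and on them the form is positive definite by comparison with the equation for $\xi$. The even ones vanish at $\pm\tau_0/2$, and on them it is positive definite by comparison with the equation for $\xi'$. An arch of a solution between zeros at most $\tau_0$ apart, extended by zero and then antiperiodically, would make the form vanish. So here successive zeros of $\eta$ are more than $\tau_0$ apart.

In both cases the spacing stays away from $\tau_0$, by periodicity and compactness. Over a long time the numbers of zeros of $\xi$ and of any nonzero solution $\eta$ thus differ by an arbitrarily large amount. The same is true of a nonlinear orbit that follows the straight orbit closely enough, since its coordinate $\eta$ obeys a linear equation with coefficient close to $Q$. But when $L>0$ the zeros of $\xi$ and $\eta$ alternate. Hence the straight orbit is not in $\Omega$.

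It follows that $L>0$ on $\Omega$. The monotone sequence $J_k$ is then bounded, and $J$ equals its limit at every crossing in $\Omega$. By (\ref{J}) all $y_k$ vanish on $\Omega$, so $\Omega=C^+$ and $J_k$ increases to $0$.

The symmetry $\varrho$ reverses the order of the crossings and the sign of $J$. A swing that is infinite in the past therefore converges to $C^+$ in the past and has $J_k\ge0$. If one $J_k$ vanishes, so do all earlier ones, and by (\ref{J}) the orbit is $C^+$.
\end{proof}

In particular $C^\pm$ are the only doubly infinite swings. We also need a local statement.

\begin{lemma}\label{lem:local}
Fix $\epsilon_0$. For $(X,\epsilon)$ close enough to $(X_C,\epsilon_0)$, the swing through $X\in\Sigma$ is infinite in the future if and only if $X$ lies on the local stable curve of $f$.
\end{lemma}

\begin{proof}
The local stable curve consists of the points whose forward iterates stay in a small closed neighborhood $U$ of $X_C$. These have infinite swings. If the converse failed, there would be points $X_l\to X_C$, at energies $\epsilon_l\to\epsilon_0$, with infinite swings and with iterates leaving $U$. Their last iterates before leaving accumulate at a point $Y\ne X_C$ whose backward iterates all lie in $U$. By Lemma~\ref{lem:inf}, $J>0$ at $Y$ but $J\le0$ at the approximating points, a contradiction.
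\end{proof}

Let $\Gamma_\epsilon\subset S$ be the set of reversals followed by an infinite swing.

\begin{lemma}\label{lem:Gamma}
For every $\epsilon$, the set $\Gamma_\epsilon$ is a simple closed curve which goes once around the annulus $S$. It has a parametrization $\Gamma_\epsilon(s)$, $s\in{\mathbb R}/{\mathbb Z}$, that is continuous in $(s,\epsilon)$. The parity of the length of the following swing is constant on each of the two components of $S\setminus\Gamma_\epsilon$.
\end{lemma}

\begin{proof}
By the stable manifold theorem for analytic families \cite{CFL}, the local stable curve has a regular parametrization $\Pi_\epsilon(u)$, analytic in $(u,\epsilon)$ for small $|u|$, with $f(\Pi_\epsilon(u))=\Pi_\epsilon(u/\lambda)$. Since $\lambda<0$, every orbit other than $C^+$ that converges to $C^+$ passes, up to inversion, through $\Pi_\epsilon(|\lambda|^{-2s})$ for some large $s$, and $s$ is unique modulo $1$.

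By Lemma~\ref{lem:inf} this orbit has a last reversal, which lies in the first or third quadrant. Invert it in the latter case and call it $\Gamma_\epsilon(s)$. This map is continuous and one-to-one on the circle, and its image is $\Gamma_\epsilon$ by Lemma~\ref{lem:inf}.

To see how it winds, put $\zeta=w-ip$. For $w\neq0$ we have ${\rm Re}(\zeta/w)=1+2L/|w|^2$, and for $w=0$ we have $|\zeta|=2$. So $\zeta^2$ is a nonvanishing continuous function on $\{L\ge0\}$, and along $C^+$ it winds once, as $w^2$ does. Take the arc of the stable curve from $s$ to $s+1$, for large $s$, and close it by the orbit segment that joins its ends. This loop is homotopic to $C^+$ in $\{L>0\}$. Sliding each of its points back along its orbit deforms it, within $\{L\ge0\}$, into $\Gamma_\epsilon$ or its inversion. There $\zeta^2=(a-ib)^2e^{2i\varphi}$ with $\varphi$ confined to an interval of length $\pi/4$. Hence $\psi$ changes by $\pm\pi$ around $\Gamma_\epsilon$.

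By the Jordan curve theorem $S\setminus\Gamma_\epsilon$ has two components, one at each end of the annulus. On them the next reversal exists and is continuous. Its quadrant, and with it the parity, is therefore constant on each.
\end{proof}

The curve $\Gamma_\epsilon$ meets both $\psi=0$ and $\psi=\pi/2$. These points are fixed by $T$, so their orbits come from $C^-$ and go to $C^+$. This completes the proof of part (i) of the theorem.

\section{Splitting of the partition line}
\label{sec:split}

The reversals preceded by an infinite swing form the curve $T\Gamma_\epsilon$. Define
\begin{equation}
{\cal E}=\{\epsilon:\ T\Gamma_\epsilon=\Gamma_\epsilon\}.
\end{equation}
If $\epsilon\in{\cal E}$, then $T$ preserves each component of $S\setminus\Gamma_\epsilon$, because it preserves $\theta$. The swing after $TX$ is the time reverse of the swing before $X$. Thus, by Lemma~\ref{lem:Gamma}, at such an energy \emph{a swing of odd length is always followed by a finite swing of odd length}. One orbit that breaks this rule excludes an energy from ${\cal E}$.

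\begin{lemma}\label{lem:pos}
No $\epsilon\ge0$ belongs to ${\cal E}$.
\end{lemma}

\begin{proof}
Take the orbit with
\begin{equation}
x=0,\quad z=\tfrac43,\quad \dot x=-\tfrac34,\quad \dot z=-\kappa,\qquad \kappa=\sqrt{\tfrac{15}{16}+2\epsilon}>0.968
\end{equation}
at $t=0$. It has energy $\epsilon$ and $L=1$. Call this crossing $1$.

\emph{The preceding swing has length $1$.} While $z>0$ we have $\ddot z\ge-1/z^2$, and $-1/z^2$ increases with $z$. In reversed time $z$ therefore stays above the rectilinear Kepler motion that starts at $4/3$ with outward speed $\sqrt{15}/4$. That motion has energy $-9/32$ and period $128\pi/27$, and it rises from $0$ to $4/3$ in time less than $1.4$. Since $128\pi/27-1.4>4\pi$, we have $z>0$ on $[-4\pi,0]$.

In this interval $x$ has two more zeros. Between successive ones $L$ is monotone and changes sign. So the swing through the nearer zero has length $1$, and the next swing starts in the first quadrant and contains crossing $1$.

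\emph{The swing through crossing $1$ does not have odd length.} We use a corrected component of the Runge--Lenz vector,
\begin{equation}
A=L\dot z-\frac xr-\frac{xz^2}{12},\qquad
\frac{d}{dt}\Big(L\dot z-\frac xr\Big)=\frac{xz\dot z}{4},\qquad \dot A=\frac{zL}{12}.
\label{RL}
\end{equation}
Both derivatives follow from (\ref{eom}). Subscripts will denote values at the crossings, so that $A_1=-\kappa$.

In the second quadrant concavity gives $\dot z\le-\kappa$ and $|x|\le\frac34t\le\frac{3}{4\kappa}(\frac43-z)$. Therefore
\[
I=\frac14\int|x|\,z\,|dz|\le\frac{3}{16\kappa}\int_0^{4/3}\big(\tfrac43-z\big)z\,dz=\frac{2}{27\kappa}.
\]
In this quadrant $L$ loses at most $I/\kappa\le32/405<0.08$, so the swing reaches crossing $2$, where $A_2=-\kappa+I$. In the third quadrant $L$ increases and $A$ decreases. Hence
\begin{equation}
L_3>0.92,\qquad A_3\le-1+\Delta,\qquad \Delta=1-\kappa+\frac{2}{27\kappa}<0.11 .
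\label{three}
\end{equation}
In particular $y_3=A_3/L_3<0$.

Suppose that the swing reaches crossing $4$, at $(x_4,0)$, with $y_4>0$. Then $x$ increases throughout the fourth quadrant, and the passage takes less than $\pi$. Concavity gives $|z|\le\dot z_4(t_4-t)$. Since $L_4=x_4\dot z_4$, we find $L_3-L_4\le\pi^2L_4/8$, and so $L_4>\frac49L_3$. Next, (\ref{eom}) and (\ref{RL}) give $dL^2/dt=6x\dot A$. With $A_4=L_4^2/x_4-1$ we obtain
\[
L_3^2-L_4^2\le6x_4(A_3-A_4)\le6x_4\Delta-6L_4^2 ,
\]
and hence
\begin{equation}
6x_4\Delta\ge L_3^2+5L_4^2>0.92^2\big(1+\tfrac{80}{81}\big)>1.68 .
\end{equation}
By (\ref{three}) this requires $x_4>2.5$. It also requires $\Delta>0$, so that $\kappa<1.1$ and $2\epsilon<0.28$. Conservation of energy then gives $x_4^2/4\le2\epsilon+2/x_4<1.08$, which contradicts $x_4>2.5$.

So either the swing ends in the fourth quadrant with $n=2$, or $y_3<0$ and $y_4\le0$. In the second case Lemma~\ref{lem:order}(a) makes all later $y_k$ of the swing negative. Lemma~\ref{lem:order}(b) then applies at each later crossing of the positive $z$ axis, and the swing cannot end in the second quadrant. In neither case is its length odd.
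\end{proof}

Because Lemmas~\ref{lem:C}--\ref{lem:Gamma} hold at every energy, this splitting can be continued to negative $\epsilon$.

\begin{lemma}\label{lem:cont}
The set ${\cal E}$ has no accumulation point in ${\mathbb R}$. For $\epsilon\notin{\cal E}$, the set $\Gamma_\epsilon\cap T\Gamma_\epsilon$ is finite.
\end{lemma}

\begin{proof}
On the cylinder $({\mathbb R}/{\mathbb Z})\times{\mathbb R}$ consider
\[
Z=\{(s,\epsilon):\ T\Gamma_\epsilon(s)\in\Gamma_\epsilon\}.
\]
It is closed by Lemma~\ref{lem:Gamma}. Since $T$ is an involution, $\epsilon\in{\cal E}$ exactly when $Z$ contains the whole circle at $\epsilon$.

Let $(s_0,\epsilon_0)\in Z$. The orbit starting at $T\Pi_{\epsilon_0}(|\lambda|^{-2s_0})$ passes one reversal and then converges to $C^+$. Follow it to a point of $\Sigma$ so close to $X_C$ that Lemma~\ref{lem:local} applies. For nearby $(s,\epsilon)$ there is still exactly one reversal on the way. The point of arrival is analytic in $(s,\epsilon)$, even if the reversal is a collision, because the regularized flow is analytic. By Lemma~\ref{lem:local}, $(s,\epsilon)\in Z$ exactly when this point lies on the local stable curve. So near each of its points $Z$ is the zero set of a real analytic function $D(s,\epsilon)$.

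It follows that on each circle $Z$ is either finite or everything, which is the second claim. It also follows that the interior of $Z$ is closed. If ${\cal E}$ accumulated at $\epsilon_0$, the circle at $\epsilon_0$ would lie in $Z$, and near each of its points $D$ would vanish identically. Then $Z$ would have interior points, and would be the whole cylinder. This contradicts $0\notin{\cal E}$.
\end{proof}

\section{Symbolic Dynamics Based on Reversals}
\label{sec:symb}

Fix $\epsilon\notin{\cal E}$ and write $\Gamma=\Gamma_\epsilon$. The points of $\Gamma$ with $\psi=0$ lie on $T\Gamma$, so there are finitely many. Since $\Gamma$ goes around the annulus, $\psi$ changes sign along $\Gamma$ at one of them, which we call $P$. It is a brake state with $L'\ne0$, so the flow is transverse to $S$ there.

By the Hartman--Grobman theorem, there are continuous coordinates $(u,v)$ on a neighborhood of $X_C$ in which
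\[
f(u,v)=(\lambda u,\ v/\lambda)
\]
as long as both points lie in the square $|u|,|v|\le d$. We take the square so small that Lemma~\ref{lem:local} applies on it and on its image under $\varrho$. In it the swings infinite in the future are those with $u=0$, and the swings infinite in the past are those with $v=0$.

For $X\in S$ near $P$, let $g(X)\in\Sigma$ be the $i$th crossing of the $z$ axis after $X$, inverted if necessary, and put $\hat g=\varrho\,g\,T$. Fix $i$ so large that $g(P)$ and $\hat g(P)$ are inside the square. Both maps are analytic diffeomorphisms near $P$. By symmetry, the orbit from $\hat g(X)$ crosses the $z$ axis $i-1$ more times and then reverses at a mirror image of $X$.

Write $g=(g_u,g_v)$ and $\hat g=(\hat g_u,\hat g_v)$ in the coordinates $(u,v)$, and set
\[
\Phi=(g_u,\hat g_v).
\]
Near $P$ the two components of $\Phi$ vanish on the regular analytic arcs $\Gamma$ and $T\Gamma$ respectively, and each changes sign across its arc.

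These arcs cross at $P$. If $\Gamma$ is transverse to $\psi=0$, they are graphs $\theta=\Theta(\pm\psi)$, whose difference is odd in $\psi$. If it is tangent, they are graphs $\psi=\pm\Psi(\theta)$, and $\Psi$ changes sign by the choice of $P$. In both cases we have two graphs $\xi_2=h_1(\xi_1)$ and $\xi_2=h_2(\xi_1)$, and by Lemma~\ref{lem:cont} the function $h_1-h_2$ changes sign at an isolated zero. On a small closed rectangle $B$ about $P$, the components of $\Phi$ have the signs of $\pm(\xi_2-h_1)$ and $\pm(\xi_2-h_2)$. So $\Phi$ has no zero on $\partial B$, and its Brouwer degree is that of $(\xi_2-h_1,\,h_1-h_2)$ up to sign, namely $\pm1$.

Choose $N\ge2i$ such that
\begin{equation}
d\,|\lambda|^{-(N-2i+1)}<\min_{\partial B}\|\Phi\|_\infty .
\label{N}
\end{equation}
Given integers $n_j\ge N$, put $m_j=n_j-2i+1$. We look for points $X_j\in B$ with
\begin{equation}
\Phi(X_j)=\Big(\lambda^{-m_j}\,\hat g_u(X_{j+1}),\ \lambda^{-m_{j-1}}\,g_v(X_{j-1})\Big)
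\label{chain}
\end{equation}
for all $j$.

If the sequence has period $K$, this is a system on $B^K$. Multiply its right side by a parameter in $[0,1]$. By (\ref{N}) no solution reaches the boundary of $B^K$, and at parameter zero the degree is $(\pm1)^K\ne0$. So there is a solution of period $K$. A general sequence is a pointwise limit of periodic ones, and compactness of $B$ gives a solution by a diagonal argument.

Equations (\ref{chain}) say that
\[
f^{m_j}(g(X_j))=\hat g(X_{j+1}),
\]
with all intermediate iterates in the square. The swing starting at $X_j$ therefore has length $i+m_j+(i-1)=n_j$, and it ends at a mirror image of $X_{j+1}$. Suitable mirror images of these swings join into one orbit with the prescribed code. It has no collision, since $L\neq0$ inside the swings and $B$ contains no collision state. A periodic solution of (\ref{chain}) gives an orbit that closes after $K$ or $2K$ swings.

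Finally, restrict the $n_j$ to $\{N,N+1\}$. The points $X_0$ of all solutions form a compact set, invariant under the map from one reversal to the next modulo reflections. On it the code is a continuous map onto the full shift on two symbols, so the entropy of that map is at least $\ln2$. The return times are bounded, and hence the flow on the corresponding compact invariant set has positive topological entropy. Together with Lemmas~\ref{lem:pos} and \ref{lem:cont}, this proves part (ii) of the theorem.

\section{Correspondence between the swing codes and the axis codes}
\label{sec:corr}

The axis code of Ref.~\cite{WZ} assigns a letter to each flight between successive crossings of the field axis. The letter $R_1$ marks a flight that returns to the half-axis it left. The letters $L_0,R_0$ and $L_2,R_2$ mark flights to the other half-axis, in the two senses of rotation. The boundaries of $R_1$ are collision orbits, whereas $L$ is separated from $R$ by lines of computed tangencies.

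By (\ref{eom}), a collision-free flight contains one reversal if it returns to the same half-axis, and none otherwise. A swing of length $n$ therefore corresponds to a block
\begin{equation}
n\ \longleftrightarrow\ R_1\,Y_1\cdots Y_{n-1},
\end{equation}
with all $Y_l$ in $\{L_0,R_0\}$ or all in $\{L_2,R_2\}$. The swing code is thus the run-length form of the axis code with the tangency lines erased. For example, $(R_1R_2^2R_1R_0^2)^\infty$ becomes $3^\infty$, and $(R_1^2R_0^4)^\infty$ becomes $(1,5)^\infty$. Orbit 14 in Table~I of Ref.~\cite{WZ} becomes $(2,2,1)^\infty$, which shows at $\epsilon=0$ the change of parity proved in Lemma~\ref{lem:pos}.

In these terms the theorem says that no pruning rule restricts the spacing of the letters $R_1$, once all spacings are at least $N$. An odd swing begins and ends on the same side of the plane $z=0$, as for a vibrator in a weak field. An even swing ends on the other side, as for a rotator. The orbits of Sec.~\ref{sec:symb} switch between the two kinds of motion in any prescribed order.

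\section{Conclusion}
\label{sec:concl}

Zeros of the angular momentum give the DKP a Poincar\'e section and a code that are defined exactly at every energy. A reflection argument provides a monotone quantity on each swing. From it we have obtained the uniqueness and hyperbolicity of the almost circular orbit, and a closed partition line. This line crosses its time reverse at every $\epsilon\ge0$, including the energy treated numerically in Ref.~\cite{WZ}, and at all negative $\epsilon$ outside a discrete set. At those energies the admissible codes contain a full shift on infinitely many symbols. For a fixed bound energy of the atom, the exceptional field strengths, if there are any, can accumulate only at zero field.

We have not shown that ${\cal E}$ is empty, and we have no explicit value of $N$. The theorem asserts the existence of an orbit for each code, not its uniqueness, and it does not determine the pruning of short swings.

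\end{document}
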